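\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Sel}{\mathcal{S}}

\title{Height functions, homomorphisms and subdigraphs of large out-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A digraph $F$ is \emph{avoidable} if every digraph of large enough minimum out-degree has an $F$-free
subdigraph whose minimum out-degree is still large. In their study of the directed version of
Thomassen's girth conjecture, Christoph, Janzer, Petrova and Steiner asked which digraphs are avoidable.
We show that these are exactly the digraphs with no \emph{height function}
(a labeling of the vertices by integers that increases by one along each arc).
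In particular, all orientations of all odd cycles are avoidable. The answer has two parts.
\begin{itemize}
\item Every digraph of minimum out-degree $\Omega(g^3k)$, with a suitable absolute constant, has a spanning subdigraph of minimum
out-degree at least $k$ in which any $g$ vertices induce a digraph with a height function.
\item For all $t\ge 2$ and $d$, there is a digraph of minimum out-degree at least $d$ in which every subdigraph of minimum
out-degree at least $t$ contains all $t$-vertex digraphs with a height function.
\end{itemize}
The first part is the main result. It follows from a more general theorem, which determines the digraphs $T$ such that large minimum out-degree
can always be retained in a subdigraph homomorphic to $T$.
\end{abstract}

\section{Introduction}

A graph of large minimum degree can often be made simpler while keeping its minimum degree large.
For example, a maximum cut in a graph of minimum degree $2k-1$ is a spanning bipartite subgraph of minimum degree at least $k$, so all odd cycles can
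be removed at the cost of a factor of two. Thomassen~\cite{girth} conjectured in 1983 that all cycles shorter than any given bound $g$ can be removed as well,
provided that the initial degree is large enough in terms of $k$ and $g$. K\"uhn and Osthus~\cite{ko} proved this for $g\le 6$.
We study the corresponding question for the minimum out-degree of digraphs.

All digraphs are finite, non-null and without parallel arcs, but a pair of opposite arcs is allowed.
We write $vu$ for the arc from $v$ to $u$. A \emph{homomorphism} from $D$ to $T$ is a function $\varphi:V(D)\to V(T)$ such that
$\varphi(v)\varphi(u)$ is an arc of $T$ for each arc $vu$ of $D$; if one exists, then $D$ is \emph{homomorphic} to $T$.
Loops are allowed only in the targets of homomorphisms, which we always denote by $T$.
A digraph $F$ is \emph{avoidable} if for every $k$ there exists $d$ such that each digraph of minimum out-degree at least $d$ has a subdigraph
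of minimum out-degree at least $k$ containing no copy of $F$.

In this setting even odd cycles are difficult. Thomassen~\cite{even} constructed digraphs of arbitrarily large minimum out-degree
with no directed cycle of even length, and these have no bipartite subdigraph of positive minimum out-degree.
On the other hand, Alon~\cite{alon} showed that the vertices of every digraph can be colored by three colors so that each vertex differs in color from at least a third of its out-neighbors.
Dellamonica, Koubek, Martin and R\"odl~\cite{dkmr} proved that directed cycles are avoidable.

Christoph, Janzer, Petrova and Steiner~\cite{cjps} began a systematic study and asked which digraphs are avoidable.
They proved that all orientations of $C_3$ and $C_5$ are avoidable, with $d$ bounded by a polynomial of large degree in $k$, and left longer odd cycles open.
They also proved that oriented forests are not avoidable, and neither are complete bipartite graphs with all arcs directed from one side to the other.
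Each of these unavoidable digraphs $F$ has a \emph{height function}, that is, a function $h:V(F)\to\mathbb{Z}$ with $h(u)=h(v)+1$ for every arc $vu$.
Such a function exists precisely when every cycle of $F$, directed or not, has as many forward arcs as backward arcs. In particular, no orientation of an odd cycle has one.
The avoidability of digraphs with height functions and of the orientations of $C_4$ was further studied by Lei, Wang, Xu and Yang~\cite{lwxy}.

We answer the question in full. Our main result removes all small digraphs without a height function at once, and loses only a constant factor in the out-degree.
\begin{theorem}\label{thm-local}
Let $g\ge 2$ and $k\ge 1$ be integers. Every digraph of minimum out-degree at least $100g^3(k+200)$ has a spanning subdigraph $H$ of minimum out-degree
at least $k$ such that each subdigraph of $H$ with at most $g$ vertices has a height function.
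\end{theorem}
No other digraph can be removed.
\begin{theorem}\label{thm-neg}
For all integers $d\ge t\ge 2$, there exists a digraph of minimum out-degree $d$ in which every subdigraph of minimum out-degree at least $t$
contains a copy of each digraph that has at most $t$ vertices and a height function.
\end{theorem}
Theorem~\ref{thm-neg} concerns the digraphs treated in~\cite{lwxy}. We claim no priority for it, nor for the case of $C_4$, and include a short proof to keep the
characterization self-contained. Taking $g=t=\max(2,|V(F)|)$ in the two theorems gives the following.
\begin{corollary}\label{cor-char}
A digraph $F$ is avoidable if and only if it has no height function. When $F$ is avoidable, $d$ can be chosen linear in $k$.
\end{corollary}

We obtain Theorem~\ref{thm-local} by finding a subdigraph homomorphic to a fixed digraph of large girth. The argument works for many other targets.
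\begin{theorem}\label{thm-hom}
Let $m\ge 2$ and $k\ge 1$ be integers. Let $T$ be a digraph with a vertex $t_0$ from which every vertex of $T$ can be reached by a directed walk of length exactly $m$.
Then every digraph of minimum out-degree at least
$$\max\bigl(8m|V(T)|k,\ 1000m^2\ln m\bigr)$$
has a spanning subdigraph that has minimum out-degree at least $k$ and is homomorphic to $T$.
\end{theorem}

For regular digraphs, statements of this kind follow from the Local Lemma; see~\cite{alonlinial,cjps}. The difficulty is that in-degrees may occupy arbitrarily many different scales,
as the degrees do in the graphs without dense nearly regular subgraphs of Pyber, R\"odl and Szemer\'edi~\cite{prs}.
Our use of weights and scales loosely echoes the work of Dvo\v{r}\'ak, Ossona de Mendez and Wu~\cite{dow} on the Hall ratio. They make up for the lack of regularity by weighting the vertices by their degrees,
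and they analyze layered graphs by separating the layers of comparable scale from the rest. We give each vertex a weight determined by its weighted in-degree, and then separate the scales.
Arcs that do not rise far in weight have bounded in-degrees, so random choices work for them. Arcs that rise far can be treated greedily, and they cannot be frequent on any directed cycle.

Two further ingredients have earlier origins. Weights satisfying a balance equation are also used to prove Alon's coloring theorem~\cite{alon}.
The passage from well-spaced marked vertices to a homomorphism is modeled on Krieger's marker method in symbolic dynamics~\cite{krieger}.

The linear dependence on $k$ in Theorem~\ref{thm-local} is optimal, but the dependence on $g$ may not be.
Chv\'atal and Szemer\'edi~\cite{cs} proved that a digraph with $n$ vertices and minimum out-degree $k$ has a directed cycle of length at most $2n/(k+1)$.
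Complete digraphs therefore show that out-degree $\Omega(gk)$ is necessary.
\begin{problem}
Does Theorem~\ref{thm-local} hold for digraphs of minimum out-degree at least $Cgk$, for an absolute constant $C$?
\end{problem}
Alon's theorem retains a fixed proportion of the out-arcs at each vertex, whereas our proof starts by making all out-degrees equal.
\begin{problem}
For $T$ as in Theorem~\ref{thm-hom}, do there exist $c>0$ and $d$ such that every digraph of minimum out-degree at least $d$ has a spanning subdigraph homomorphic to $T$
in which each vertex keeps at least a $c$-fraction of its out-arcs?
\end{problem}

Section~\ref{sec-targets} explains what Theorem~\ref{thm-hom} says about homomorphisms in general. Theorems~\ref{thm-hom} and~\ref{thm-local} are proved in Section~\ref{sec-weights},
and Theorem~\ref{thm-neg} in Section~\ref{sec-height}.

\section{Aperiodic targets}\label{sec-targets}

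The results of Thomassen~\cite{even} and Alon~\cite{alon} can be read as statements about homomorphisms. Large minimum out-degree can always be retained in a subdigraph homomorphic to the complete
digraph on three vertices, but not always in one homomorphic to the complete digraph on two vertices. Theorem~\ref{thm-hom} lets us decide this question for every target.

The \emph{period} of a strongly connected digraph containing a directed cycle is the greatest common divisor of the lengths of its directed cycles, where a loop is a directed cycle of length one.
The digraph is \emph{aperiodic} if its period is $1$. We use the standard fact that in an aperiodic strongly connected digraph, for all sufficiently large $m$,
every ordered pair of vertices is joined by a directed walk of length exactly $m$; see~\cite{br}.

\begin{theorem}\label{thm-dich}
The following conditions on a digraph $T$ are equivalent.
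\begin{enumerate}[(i)]
\item Some strong component of $T$ is aperiodic.
\item There is a constant $C$ such that for every $k\ge 1$, each digraph of minimum out-degree at least $Ck$ has a spanning subdigraph
that has minimum out-degree at least $k$ and is homomorphic to $T$.
\item There is a positive integer $d$ such that each digraph of minimum out-degree at least $d$ contains a directed cycle homomorphic to $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (i) holds, then Theorem~\ref{thm-hom} applies to the aperiodic component and gives (ii).
A digraph of positive minimum out-degree contains a directed cycle, so (ii) implies (iii).

Suppose that (iii) holds, and let $N=|V(T)|!$. Take the complete $d$-ary tree of depth $dN$ with arcs directed away from the root. Add arcs
from each leaf to its ancestors at distances $N,2N,\ldots,dN$. All out-degrees in the resulting digraph equal $d$.
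Consider any directed cycle, and let $x$ be a vertex of smallest depth on it. Starting from $x$, the cycle descends to a leaf and then moves to an ancestor of this leaf.
That ancestor is not above $x$, so it lies on the path already traversed, and hence it is $x$. Thus the length of every directed cycle is congruent to $1$ modulo $N$.

By (iii), $T$ has a closed directed walk of such a length. This walk lies in one strong component and decomposes into directed cycles, so the period $p$ of the component divides its length.
Since $p\le |V(T)|$, the number $p$ also divides $N$. Therefore $p=1$.
\end{proof}

In particular, although a bipartite subdigraph of large minimum out-degree need not exist, one can come arbitrarily close to it.

\begin{corollary}
For all positive integers $j$ and $k$, every digraph of minimum out-degree at least $\max\bigl(48j^2k,\,4000j^2\ln(2j)\bigr)$ has a spanning subdigraph
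of minimum out-degree at least $k$ whose underlying graph is homomorphic to the cycle $C_{2j+1}$.
\end{corollary}
\begin{proof}
Let $T$ have vertex set $\mathbb{Z}_{2j+1}$ and arcs from each $i$ to $i-1$ and $i+1$. Walks of length $2j$ from $0$ reach the vertices $-2j,-2j+2,\ldots,2j$, and these are all the vertices of $T$.
Apply Theorem~\ref{thm-hom} with $m=2j$.
\end{proof}

\section{Weights and homomorphisms}\label{sec-weights}

We need two probabilistic tools; see~\cite{as} for both. By Chernoff's bound, a binomial random variable $X$ with mean $\mu$ satisfies
\begin{equation}\label{eq-chernoff}
\text{Prob}[X\le \mu/2]\le \exp(-\mu/8).
\end{equation}
The Local Lemma of Erd\H{o}s and Lov\'asz~\cite{el} will be used in the following form. Suppose that each of finitely many events has probability at most $p$ and is determined by
a subset of a family of independent random variables. Suppose also that each of these subsets meets at most $\Delta$ of them, itself included. If $ep\Delta\le 1$,
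then with positive probability none of the events occurs.

Throughout the next three lemmas, $m\ge 2$ and $d\ge 1000m^2\ln m$ are integers, and $D$ is a digraph in which every vertex has out-degree exactly $d$.
We write $N^-(u)$ for the set of in-neighbors of $u$ in $D$. The first lemma provides the weights that play the role of degrees.

\begin{lemma}\label{lemma-weight}
There is a function $w:V(D)\to\mathbb{R}^+$ such that every vertex $u$ satisfies
$$\sum_{v\in N^-(u)}w(v)<2d\cdot w(u).$$
\end{lemma}
\begin{proof}
Let $a_\ell(u)$ be the number of directed walks of length $\ell$ that end in $u$, and let $w(u)=\sum_{\ell\ge 0}(2d)^{-\ell}a_\ell(u)$.
The series converges, because $D$ has only $|V(D)|d^\ell$ directed walks of length $\ell$.
We have $a_0(u)=1$ and $a_{\ell+1}(u)=\sum_{v\in N^-(u)}a_\ell(v)$, and thus
$$w(u)=1+\frac{1}{2d}\sum_{v\in N^-(u)}w(v).\qedhere$$
\end{proof}

Fix such a function $w$. An arc $vu$ is \emph{steep} if $w(u)\ge (2d)^{2m}w(v)$, and \emph{flat} otherwise. Lemma~\ref{lemma-weight} has two consequences.
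First, no arc falls far:
\begin{equation}\label{eq-fall}
w(u)>\frac{w(v)}{2d}\qquad\text{for every arc $vu$.}
\end{equation}
Second, the tail of a flat arc entering $u$ has weight greater than $(2d)^{-2m}w(u)$, and so
\begin{equation}\label{eq-flat}
\text{fewer than $(2d)^{2m+1}$ flat arcs enter each vertex.}
\end{equation}
A vertex is \emph{climbing} if at least $d/2$ of its out-arcs are steep, and \emph{level} otherwise. Each level vertex has more than $d/2$ flat out-arcs.
By~(\ref{eq-flat}), we can use random choices on these arcs.

\begin{lemma}\label{lemma-counter}
There is a function $c:V(D)\to\{0,\ldots,m-1\}$ such that each level vertex $v$ has at least $\tfrac{d}{4m}$ out-neighbors $u$ with $c(u)\equiv c(v)+1\pmod m$.
\end{lemma}
\begin{proof}
Choose the values of $c$ independently and uniformly at random. For a level vertex $v$, let $S_v$ consist of $v$ and the heads of its flat out-arcs.
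Let $X_v$ be the number of vertices $u\in S_v\setminus\{v\}$ with $c(u)\equiv c(v)+1\pmod m$.
Conditioned on any value of $c(v)$, the variable $X_v$ is binomial with mean at least $\tfrac{d}{2m}$. By~(\ref{eq-chernoff}), the event $X_v<\tfrac{d}{4m}$
has probability at most
$$p=\exp\Bigl(-\frac{d}{16m}\Bigr).$$
This event is determined by the values of $c$ on $S_v$. We have $|S_v|\le d+1$, and by~(\ref{eq-flat}), each vertex belongs to at most $(2d)^{2m+1}+1$ of the sets $S_{v'}$.
Hence $S_v$ meets at most $\Delta=2(2d)^{2m+2}$ of these sets. Since $2d\ge 2e$ and $m\ge 2$,
$$e\Delta\le (2d)^{2m+3}\le (2d)^{4m}.$$
The Local Lemma therefore applies if $d/\ln(2d)\ge 64m^2$.

To verify this inequality, let $d_0=1000m^2\ln m$. Then $2d_0\le 2^{11}m^3\le m^{14}$. The function $x/\ln(2x)$ is increasing for $x\ge 2$, and so
$$\frac{d}{\ln(2d)}\ge \frac{d_0}{\ln(2d_0)}\ge \frac{1000m^2}{14}>64m^2.\qedhere$$
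\end{proof}

Nothing like Lemma~\ref{lemma-counter} is available for climbing vertices. However, a directed cycle has to lose all the weight it gains, and by~(\ref{eq-fall}) it can only do so slowly.
This forces every directed cycle of a suitable subdigraph to pass through a long run of level vertices.

\begin{lemma}\label{lemma-partition}
The digraph $D$ has a spanning subdigraph $D'$ of minimum out-degree at least $\tfrac{d}{8m}$, and a partition of its vertices into possibly empty sets $X_0,\ldots,X_{m-1}$, such that
\begin{enumerate}[(a)]
\item for $0\le i\le m-2$, every arc of $D'$ with tail in $X_i$ has its head in $X_{i+1}$, and
\item every directed cycle of $D'$ intersects $X_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ be the function from Lemma~\ref{lemma-counter}. Let $D_1$ be the spanning subdigraph of $D$ in which each climbing vertex keeps its steep out-arcs,
and each level vertex $v$ keeps its out-arcs $vu$ with $c(u)\equiv c(v)+1\pmod m$. The minimum out-degree of $D_1$ is at least $\tfrac{d}{4m}$.

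We now mark some of the level vertices, in decreasing order of their values of $c$. Climbing vertices are never marked.
All level vertices $v$ with $c(v)=m-1$ are marked. Suppose that $v$ is level and $c(v)<m-1$. Its out-neighbors in $D_1$ all have value $c(v)+1$, so we already know which of them are marked.
If at least half of them are marked, then we mark $v$ and delete its arcs to unmarked vertices. Otherwise, we leave $v$ unmarked and delete its arcs to marked vertices.
Let $D'$ be the resulting digraph. Its minimum out-degree is at least $\tfrac{d}{8m}$, and it has the following property.
\begin{itemize}
\item[($*$)] If $vu$ is an arc of $D'$, the vertex $v$ is level, and $c(v)<m-1$, then $c(u)=c(v)+1$, and $u$ is marked if and only if $v$ is marked.
\end{itemize}
For $0\le i\le m-2$, let $X_i$ be the set of marked vertices $v$ with $c(v)=i$. Let $X_{m-1}$ consist of all remaining vertices, marked or not. Then (a) follows from~($*$).

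To prove (b), consider a directed cycle of length $\ell$ in $D'$. Going around it repeatedly gives a periodic sequence of vertices $v_1,v_2,\ldots$.
Suppose first that some $2m-1$ consecutive terms of this sequence are level. Along these terms, $c$ increases by one modulo $m$ at each step.
They therefore include $m$ consecutive terms with values $0,1,\ldots,m-1$, in this order. The last of these $m$ terms is marked. By~($*$), all of them are marked, and so the first belongs to $X_0$.

It remains to exclude the case that every $2m-1$ consecutive terms include a climbing vertex. Let $s$ be the number of climbing vertices on the cycle.
Summing over the $\ell$ possible starting positions gives $(2m-1)s\ge\ell$. The $s$ arcs of the cycle that leave climbing vertices are steep, and~(\ref{eq-fall}) applies to the other $\ell-s$ arcs. Hence
$$1=\prod_{i=1}^{\ell}\frac{w(v_{i+1})}{w(v_i)}\ge (2d)^{2ms-(\ell-s)}\ge (2d)^{2s}>1,$$
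which is impossible.
\end{proof}

We can now construct the homomorphism. The vertices of $X_0$ receive their images in advance, so by (b) the others can be treated greedily.
The $m$ steps that follow a vertex of $X_0$ give enough room to reconcile its prescribed image with the greedy choices.

\begin{proof}[Proof of Theorem~\ref{thm-hom}]
Let $d$ be the minimum out-degree of the given digraph, and delete arcs to obtain a spanning subdigraph $D$ with all out-degrees equal to $d$.
Let $D'$ and $X_0,\ldots,X_{m-1}$ be as in Lemma~\ref{lemma-partition}. The minimum out-degree of $D'$ is at least $|V(T)|k$.
For each $t\in V(T)$, fix a directed walk
$$t_0=W_t(0),\ W_t(1),\ \ldots,\ W_t(m)=t$$
in $T$. We will choose a vertex $\tau(v)\in V(T)$ for each $v\in V(D')$, and define
$$\varphi(v)=W_{\tau(v)}(i)\qquad\text{for $v\in X_i$.}$$
For $v\in X_0$, this gives $\varphi(v)=t_0$ regardless of $\tau(v)$. Thus the values of $\varphi$ on $X_0$ are known from the start.

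By (b), the digraph $D'-X_0$ is acyclic. Order its vertices so that each of them comes after all its out-neighbors in $D'-X_0$, and append the vertices of $X_0$ in any order.
Process the vertices $v$ in this order, as follows.
\begin{itemize}
\item Suppose that $v\in X_i$ with $i\le m-2$. By (a), the out-neighbors of $v$ in $D'$ lie in $X_{i+1}$. They are outside $X_0$ and so have already been processed.
Let $\tau(v)$ be a most frequent value of $\tau$ among them, and keep only the arcs $vu$ with $\tau(u)=\tau(v)$.
\item Suppose that $v\in X_{m-1}$. Each out-neighbor of $v$ in $D'$ belongs to $X_0$ or has already been processed, so its value of $\varphi$ is known.
Let $\tau(v)$ be a most frequent value of $\varphi$ among them, and keep only the arcs $vu$ with $\varphi(u)=\tau(v)$.
\end{itemize}
In both cases $v$ keeps at least $k$ out-arcs. Consider a kept arc $vu$ with $v\in X_i$, and let $t=\tau(v)$. Then $\varphi(v)=W_t(i)$.
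In the first case $\varphi(u)=W_{\tau(u)}(i+1)=W_t(i+1)$, and in the second case $\varphi(u)=t=W_t(i+1)$.
Hence $\varphi(v)\varphi(u)$ is an arc of $T$, and $\varphi$ is a homomorphism from the spanning subdigraph formed by the kept arcs.
\end{proof}

Our main result follows by choosing a target of large girth.

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Let $T$ be the union of directed cycles of lengths $g+1,g+2,\ldots,2g+1$ that share one vertex $t_0$ and are otherwise disjoint.
There are closed directed walks through $t_0$ of every length at least $g+1$, and each vertex is reached from $t_0$ in at most $2g$ steps.
Hence $T$ satisfies the hypothesis of Theorem~\ref{thm-hom} with $m=3g+1\le 4g$. Since $g\ge 2$, we have $|V(T)|=1+\tfrac32g(g+1)\le 3g^2$ and $\ln(4g)\le \tfrac54g$. Therefore
$$8m|V(T)|k\le 96g^3k\qquad\text{and}\qquad 1000m^2\ln m\le 20000g^3.$$
By Theorem~\ref{thm-hom}, the given digraph has a spanning subdigraph $H$ of minimum out-degree at least $k$ with a homomorphism $\varphi$ to $T$.

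Let $F$ be a subdigraph of $H$ with at most $g$ vertices. The digraph $T$ is an orientation of a graph of girth $g+1$, so $\varphi(V(F))$ induces an oriented forest in $T$.
This forest has a height function $h$, and $h\circ\varphi$ is a height function of $F$.
\end{proof}

\section{Digraphs with a height function}\label{sec-height}

The construction for Theorem~\ref{thm-neg} has two parts. The first consists of layers of rapidly increasing sizes. By the pigeonhole principle, however the vertices select their out-neighbors,
some vertices of the last layer lead to a sequence of complete bipartite digraphs. A subdigraph could simply omit these vertices, so the second part forces it to contain one of them.
Layered digraphs with arcs returning to a set of roots were used for the same purpose in~\cite{cjps}.

Fix integers $d\ge t\ge 2$, and let $N=d\binom{d}{t}^d$. We define disjoint sets $Y_0,\ldots,Y_t$, starting with a set $Y_0$ of $d$ vertices.
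For $i=1,\ldots,t$ and for each $d$-element subset $S$ of $Y_{i-1}$, put into $Y_i$ exactly $N$ new vertices with out-neighborhood $S$.

A \emph{selection} is a function $\sigma$ assigning to each vertex of $Y_1\cup\ldots\cup Y_t$ a set of $t$ of its out-neighbors. Let $\Sel$ be the set of all selections.
A vertex $y\in Y_t$ is \emph{good for $\sigma$} if there are $t$-element sets $K_i\subseteq Y_i$ for $0\le i\le t-1$ such that $\sigma(y)=K_{t-1}$,
and $\sigma(v)=K_{i-1}$ whenever $1\le i\le t-1$ and $v\in K_i$.

\begin{lemma}\label{lemma-good}
For every $\Sigma\subseteq\Sel$ with $1\le|\Sigma|\le d$, there are $d$ vertices of $Y_t$ that are good for all $\sigma\in\Sigma$.
\end{lemma}
\begin{proof}
Let $Z_0=Y_0$. For $i=1,\ldots,t$, suppose that a $d$-element set $Z_{i-1}\subseteq Y_{i-1}$ has been chosen, and consider the $N$ vertices $v\in Y_i$ with out-neighborhood $Z_{i-1}$.
The tuple $(\sigma(v))_{\sigma\in\Sigma}$ takes at most $\binom{d}{t}^d$ values on these vertices. Hence we can choose a set $Z_i$ of $d$ of them on which every $\sigma\in\Sigma$ is constant.

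Given $\sigma\in\Sigma$, let $K_{i-1}$ be the value of $\sigma$ on $Z_i$, for $i=1,\ldots,t$. Since $K_{i-1}\subseteq Z_{i-1}$, these sets show that every vertex of $Z_t$ is good for $\sigma$.
\end{proof}

For each non-empty set $\Sigma\subseteq\Sel$, add a new vertex $r_\Sigma$ with $d$ out-neighbors, chosen as follows.
If $|\Sigma|\le d$, they are $d$ vertices given by Lemma~\ref{lemma-good}. If $|\Sigma|>d$, they are the vertices $r_{\Sigma\setminus\{\sigma_1\}},\ldots,r_{\Sigma\setminus\{\sigma_d\}}$
for some distinct $\sigma_1,\ldots,\sigma_d\in\Sigma$. Let $R$ consist of $r_{\Sel}$ and $d-1$ further vertices with the same out-neighborhood as $r_{\Sel}$; we call these further vertices \emph{copies} of $r_{\Sel}$.
The digraph constructed so far is acyclic. Finally, add all arcs from $Y_0$ to $R$, and call the result $D_{d,t}$. Each of its vertices has out-degree $d$.

\begin{lemma}\label{lemma-force}
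Let $H$ be a subdigraph of $D_{d,t}$ of minimum out-degree at least $2$. For every selection $\sigma$, some vertex of $H$ is good for $\sigma$.
\end{lemma}
\begin{proof}
The digraph $H$ contains a directed cycle, which must use an arc from $Y_0$ to $R$. Thus $H$ contains $r_{\Sel}$ or one of its copies.
Choose a smallest set $\Sigma$ such that $\sigma\in\Sigma$ and $H$ contains a vertex $r$ that is $r_\Sigma$ or a copy of it.

Suppose that $|\Sigma|>d$. Then $r$ has two out-neighbors $r_{\Sigma\setminus\{\sigma_i\}}$ and $r_{\Sigma\setminus\{\sigma_j\}}$ in $H$ with $\sigma_i\neq\sigma_j$.
At least one of the two sets $\Sigma\setminus\{\sigma_i\}$ and $\Sigma\setminus\{\sigma_j\}$ contains $\sigma$, contrary to the choice of $\Sigma$.
Hence $|\Sigma|\le d$, and every out-neighbor of $r$ in $H$ is good for $\sigma$.
\end{proof}

It remains to apply this lemma to a selection that agrees with the subdigraph.

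\begin{proof}[Proof of Theorem~\ref{thm-neg}]
Let $H$ be a subdigraph of $D_{d,t}$ of minimum out-degree at least $t$. Choose a selection $\sigma$ such that for each $v\in V(H)\cap(Y_1\cup\ldots\cup Y_t)$,
the set $\sigma(v)$ consists of out-neighbors of $v$ in $H$. By Lemma~\ref{lemma-force}, $H$ contains a vertex that is good for $\sigma$. Let $K_{t-1},\ldots,K_0$ be the corresponding sets.
By downward induction on $i$, each $K_i$ is contained in $V(H)$, and for $i\ge 1$ all arcs from $K_i$ to $K_{i-1}$ belong to $H$.

Let $F$ be a digraph with at most $t$ vertices and a height function $h$. On each weakly connected component of $F$, the values of $h$ form an interval of at most $t$ integers.
After shifting them separately on each component, we may assume that $h$ takes values in $\{0,\ldots,t-1\}$.
Mapping the vertices of height $i$ injectively into $K_{t-1-i}$, for each $i$, gives a copy of $F$ in $H$.
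\end{proof}

\end{document}
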